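# Delayed Choice, Erasure, Memory and Stability

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Zwirn has explained the EPR experiment and the delayed choice quantum eraser without backward in time effects by letting each observer's perception hang up to one branch of a state which never collapses. His mechanism supposes that branches never recombine. I extend it to every finite quantum circuit, including those which disturb or erase the observer's own memory. The extended mechanism obeys the Born rule exactly, depends only on the observer's causal past and respects undisturbed records. It coincides with the reduction postulate whenever that postulate gives the right final probabilities. The main result concerns its stability. For an observer with an $n$ bit memory, an error $\varepsilon$ in the state or the dynamics has a vanishing effect as soon as $n\varepsilon\to0$. I show that the process of Bell and Sudbery, the theories of Aaronson and the recent capped Schrödinger theory can all be upset by errors of order $2^{-n/2}$. I also prove that the scale $1/n$ is the best possible for any mechanism which respects the Born rule and undisturbed records.

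## RESUME

Zwirn a expliqué l'expérience EPR et la gomme quantique à choix retardé sans effet rétroactif, en supposant que la perception de chaque observateur s'accroche à une branche d'un état qui n'est jamais réduit. Son mécanisme suppose que les branches ne se recombinent pas. Je l'étends à tout circuit quantique fini, même lorsque la mémoire de l'observateur est perturbée ou effacée. Le mécanisme obtenu respecte la règle de Born et les souvenirs intacts, et ne dépend que du passé causal de l'observateur. Pour une mémoire de $n$ bits, l'effet d'une erreur $\varepsilon$ tend vers zéro dès que $n\varepsilon\to0$, alors que les règles antérieures examinées ici sont sensibles à des erreurs d'ordre $2^{-n/2}$. Je démontre que l'échelle $1/n$ est optimale.

## 1. Introduction

Wheeler's delayed choice experiments [1] and the quantum eraser [2] give the impression that a decision taken now can modify what happened earlier. Their statistics require nothing of the kind [3, 4]. It is harder to say how an observer comes to see one definite result without a collapse acting at a distance.

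Zwirn's answer [5] is Convivial Solipsism. The state always evolves unitarily. The perception of an observer hangs up at random to one branch, and later to a daughter of that branch. Other observers are, for her, physical systems which she measures. Zwirn shows on two ideal experiments that this involves no backward in time effect, no action at a distance and no conflict between observers.

This argument needs the branches to form an exact tree. They no longer do so if the observer's memory is slightly imperfect, or if the eraser is applied to that memory. Zwirn's recent work accepts such interventions [6], and a transition law is then needed to say where the perception goes.

Laws of this kind exist. Sudbery [7] has applied Bell's jump process [8] to the experiences of an observer. Aaronson [9] has studied the general problem under the name of hidden-variable theories. He asks in particular that a theory be *indifferent* (it never connects sectors which the dynamics leaves separate) and *robust* (small errors have small effects). His flow theory has both properties. Malavolta, Nieuwboer, Ramachandran and Walter [10] have recently shown that his Schrödinger theory is not robust. They constructed a capped version which is robust, symmetric, indifferent and independent of the order of local operations on product states. This is the strongest result that I know.

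In these works, however, a small error is one that is inverse polynomial in the number $N$ of possible values. An observer with $n$ bits of memory has $N=2^n$ possible perceptions, so the precision required is exponential in her size.

I will show that the true scale is $1/\ln N$. I first recall the hanging-up mechanism (§2) and show that the rules just cited do need exponential precision (§3). I then construct a mechanism which tolerates all errors small compared with $1/\ln N$ (§4), and prove that this scale cannot be improved (§5). Finally I return to delayed choice experiments (§6).

## 2. Hanging-up without recombination

### 2.1. Usual presentation

All Hilbert spaces are finite dimensional. The possible perceptions of an observer, Alice, including her memories, correspond to orthogonal projectors $\Pi_1,\dots,\Pi_N$ on her register. They sum to the identity, their ranks are arbitrary, and $N\ge2$.

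A *step* is a pair $(\rho,U)$. Here $\rho$ is the state of Alice and of the systems she is about to interact with, and $U$ is the unitary interaction. The Born probabilities before and after the step are

$$p_i=\operatorname{tr}(\rho\,\Pi_i),\qquad q_j=\operatorname{tr}(U\rho U^\dagger\,\Pi_j).\tag{1}$$

The reduction postulate would give to the succession "$i$ then $j$" the probability

$$W_{ij}=\operatorname{tr}(\Pi_jU\,\Pi_i\rho\,\Pi_iU^\dagger).\tag{2}$$

Call $j$ a *daughter* of $i$ if $W_{ij}>0$. The step is *tree-like* if each $j$ has at most one mother. This is the case when Alice learns a result and forgets nothing. The mechanism of [5] then sends her from $i$ to its daughter $j$ with probability $W_{ij}/p_i=q_j/p_i$.

### 2.2. What is missing in this presentation?

Suppose that Alice has looked at which slit, upper or lower, a photon went through:

$$|\psi\rangle=\tfrac1{\sqrt2}\big[\,|u\rangle|A_u\rangle+e^{\mathrm i\varphi}|l\rangle|A_l\rangle\,\big].\tag{3}$$

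Someone then decides to erase her memory and let her see the interference instead:

$$\tfrac1{\sqrt2}\big[\,|u\rangle|A_u\rangle\pm|l\rangle|A_l\rangle\,\big]\ \longrightarrow\ |\pm\rangle|A_\pm\rangle.\tag{4}$$

The four relevant entries of $W$ equal $1/4$, whereas $q_-=\sin^2(\varphi/2)$. For $\varphi=0$, the rule $W_{ij}/p_i$ would send Alice, one time in two, to a branch whose amplitude is zero.

We therefore need a *rule* which assigns to every step a joint probability distribution $P_{ij}$ with marginals $p$ and $q$. The choice $P_{ij}=p_iq_j$ will not do, since Alice's memories would be drawn afresh even when nothing happens. Say that two sets $A,B$ of perceptions form a *conserved record* if

$$W_{ij}=0\quad\text{on }(A\times B^c)\cup(A^c\times B).\tag{5}$$

A memory bit which commutes with $U$ is an example. We will require $P$ to vanish on the same set. This requirement implies Aaronson's indifference for the joint probabilities.

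No real record is exactly conserved. The requirement therefore has physical content only if nearby steps receive nearby distributions.

## 3. Hanging-up with recombination

### 3.1. The setup

I write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $\|\cdot\|_{\rm tr}$ for the trace norm. The symbol $\|\cdot\|_1$ denotes the sum of the absolute values of the entries of a vector or a table.

The interference between Alice's branches is described by the $N\times N$ matrices

$$D_j(i,i')=\operatorname{tr}(\rho\,\Pi_iU^\dagger\Pi_jU\,\Pi_{i'}).\tag{6}$$

For $x\in\mathbb C^N$ and $M=\sum_ix(i)\Pi_i$, we have

$$x^\dagger D_jx=\operatorname{tr}(\Pi_jUM\rho M^\dagger U^\dagger).\tag{7}$$

Hence each $D_j$ is positive semidefinite. Moreover

$$\sum_jD_j=\operatorname{diag}(p),\qquad D_j(i,i)=W_{ij},\qquad\sum_{i,i'}D_j(i,i')=q_j.$$

If $W_{ij}=0$, positivity makes row $i$ and column $i$ of $D_j$ vanish. In particular $\sum_iW_{ij}=q_j$ for a tree-like step.

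Primes on $\rho,U,D,p,q,\dots$ will denote a second step with the same projectors. The distance between two steps is

$$\Delta=\sup\sum_{a,j}\big|x_a^\dagger(D_j-D'_j)x_a\big|,\tag{8}$$

where the supremum is over finite families $(x_a)$ with $\sum_a|x_a(i)|^2\le1$ for every $i$. By (7), this compares the coincidence statistics of all eraser experiments in which a marker is attached to Alice's branches and read with outcome $a$.

Changing first $\rho$ and then $U$ in (7), and using $\sum_aM_a^\dagger M_a\le1$, gives

$$\Delta\le\|\rho-\rho'\|_{\rm tr}+2\|U-U'\|.\tag{9}$$

Call *marker* a positive semidefinite $N\times N$ matrix $C$ with unit diagonal, and put $q(C)_j=\operatorname{tr}(D_jC)$. Physically, $C$ lists the overlaps of the marker states, and $q(C)$ is the final distribution in their presence. The identity matrix marks the branches perfectly. The matrix of ones marks nothing and gives $q$.

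Taking for $(x_a)$ the standard basis, and then a decomposition $C=\sum_ax_ax_a^\dagger$, we get

$$\|p-p'\|_1\le\Delta,\qquad\|q(C)-q'(C)\|_1\le\Delta,\qquad\|q-q'\|_1\le\Delta.\tag{10}$$

### 3.2. A first attempt: following the daughters

The natural idea is to allow only transitions to daughters and to adjust their probabilities. The flow theory, the Schrödinger theory and the capped Schrödinger theory all do this. They use rank one projectors and have $P_{ij}=0$ whenever $\langle j|U|i\rangle=0$ [9, 10]. This alone makes them fragile.

**Proposition.** *Let $N=2^n\ge32$. Consider any rule with Born marginals such that $P_{ij}=0$ whenever $\langle j|U|i\rangle=0$. There are two steps with $\Delta\le6/\sqrt N$ and $\|P-P'\|_1\ge2/5$.*

*Proof.* Put $d=N/2$. Let $J$ be the $d\times d$ matrix of ones, and $H$ the symmetric Sylvester–Hadamard matrix, with entries $\pm1$ and norm $\sqrt d$. Define

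$$M_\pm=\frac{J\pm H}{2d},\qquad U_\pm=\begin{pmatrix}\sqrt{1-M_\pm^2}&-M_\pm\\ M_\pm&\sqrt{1-M_\pm^2}\end{pmatrix}.$$

We have $\|M_\pm\|\le5/8$, so $U_\pm$ is unitary, and $\|M_+-M_-\|=d^{-1/2}$. By its power series, $M\mapsto\sqrt{1-M^2}$ has Lipschitz constant $\mu/\sqrt{1-\mu^2}<1$ on the ball of radius $\mu=5/8$. Thus $\|U_+-U_-\|\le2d^{-1/2}$.

In both steps start from the uniform superposition of the first $d$ basis vectors. By (9), $\Delta\le6/\sqrt N$. The probability of ending in the second half of the basis is $\frac14\pm\frac1{2d}+\frac1{4d}\ge\frac15$. This probability is carried by the nonzero entries of $M_+$ in one case and of $M_-$ in the other. These two sets of entries are disjoint. ∎

Bell's process has the same weakness. For a Hamiltonian $\mathcal H$ and $\hbar=1$, its jump rates are $[2\operatorname{Im}\langle\psi|\Pi_j\mathcal H\Pi_i|\psi\rangle]_+/p_i$. Take a prime $N\equiv3\pmod4$ and let $Q_{ji}$ be the Legendre symbol of $j-i$. This matrix is antisymmetric, has norm $\sqrt N$ and annihilates the uniform vector $\psi$.

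The Hamiltonian $\mathcal H=\mathrm iQ/N$ has norm $N^{-1/2}$ and leaves $\psi$ fixed. Yet from each $i$ there are $(N-1)/2$ possible jumps, each with rate $2/N$. After one unit of time the perception has changed with a probability tending to $1-1/e$ as $N\to\infty$. For $\mathcal H=0$ it never changes.

## 4. A stable hanging-up mechanism

### 4.1. The statement

The proposition shows that we cannot forbid every transition to a non-daughter when branches recombine. We can nevertheless keep every conserved record, and keep the original mechanism wherever it is correct.

**Theorem 1 (stable hanging-up).** *For every $N\ge2$ there is a rule, depending on the step only through the matrices $D_j$, with the following properties.*

*(a) Born rule. The marginals of $P$ are $p$ and $q$.*

*(b) Reduction. If $\sum_iW_{ij}=q_j$ for all $j$, then $P=W$. This includes all tree-like steps.*

*(c) Memory. For every conserved record $(A,B)$, $P$ vanishes on $(A\times B^c)\cup(A^c\times B)$.*

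*(d) Stability. If $\Delta\le\varepsilon$ and $0<\varepsilon\le1$, then*

$$\|P-P'\|_1\le70\,\Big[\varepsilon\ln\frac{eN}{\varepsilon}\Big]^{1/8}.\tag{11}$$

The bound does not involve the dimensions of the apparatus or of the environment.

The construction has two stages. We first imagine a marker which learns as much as possible about Alice's branch while hardly changing her final probabilities. Reading it gives a distribution which is almost right. We then correct the remaining error by a classical random walk. Both stages are only calculations, and no marker is physically added to the experiment.

Several ingredients are borrowed. The marker is read by the square root measurement [11], and the correction adapts the maximal coupling of Markov chains [12]. Stability is derived from the strong concavity of an entropy, as is done with a classical entropy in [10].

I use three known inequalities. Below, $\sigma,\tau$ are density matrices on $\mathbb C^N$, $S$ denotes the von Neumann entropy or relative entropy with natural logarithms, and $Y,Z$ are arbitrary square matrices.

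- (I) $S(\tau\|\sigma)\ge\|\sqrt\tau-\sqrt\sigma\|_2^2$ [13].
- (II) If $\frac12\|\sigma-\tau\|_{\rm tr}\le\varepsilon\le1$, then $|S(\sigma)-S(\tau)|\le\varepsilon\ln(eN/\varepsilon)$. This is a weakened form of the bound of [14].
- (III) $\|\sqrt{Y^\dagger Y}-\sqrt{Z^\dagger Z}\|_2\le\sqrt2\,\|Y-Z\|_2$ [15].

### 4.2. Description of the mechanism

#### 4.2.1. The virtual marker

Let $\Lambda=\operatorname{diag}(\sqrt{p_i})$ and let $\Lambda^+$ be its pseudo-inverse. The matrices $F_j=\Lambda^+D_j\Lambda^+$ are positive semidefinite, and their sum is the projector on the support of $p$. They satisfy $D_j=\Lambda F_j\Lambda$.

For a marker $C$, the density matrix $\sigma(C)=\Lambda C\Lambda$ has diagonal $p$, and $q(C)_j=\operatorname{tr}(F_j\sigma(C))$. It has the same spectrum as the state of the marker,

$$\sqrt C\,\Lambda^2\sqrt C=\sum_ip_i|\chi_i\rangle\langle\chi_i|,\tag{12}$$

where the unit vectors $\chi_i$ are the columns of $\sqrt C$.

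For $k=1,2,\dots$, let $C_k$ maximize, on the compact convex set of markers, the continuous function

$$\Phi_k(C)=S(\sigma(C))-2^k\ln N\;\|q(C)-q\|_1.\tag{13}$$

Put $\sigma_k=\sigma(C_k)$ and

$$R_k(i,j)=\big(\sqrt{\sigma_k}\,F_j\sqrt{\sigma_k}\big)_{ii}.\tag{14}$$

This is a probability distribution with marginals $p$ and $q(C_k)$.

**Lemma 1.** *The matrix $\sigma_k$ does not depend on the choice of the maximizer, and*

$$\|q(C_k)-q\|_1\le2^{-k}.\tag{15}$$

*If $\Delta\le\varepsilon\le1$ and $\theta=\varepsilon\ln(eN/\varepsilon)$, then*

$$\|R_k-R'_k\|_1\le\big(2\sqrt5\cdot2^{k/2}+6\big)\sqrt\theta.\tag{16}$$

*Proof.* The matrix of ones has $\Phi_k=0$. Hence $\Phi_k(C_k)\ge0$, and (15) follows from $S\le\ln N$.

Take any marker $C$. Put $\tau=\sigma(C)$ and $\omega=(1-\lambda)\sigma_k+\lambda\tau$, with $0<\lambda<1$. Then

$$S(\omega)-(1-\lambda)S(\sigma_k)-\lambda S(\tau)=(1-\lambda)S(\sigma_k\|\omega)+\lambda S(\tau\|\omega).$$

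By the maximality of $C_k$, the convexity of the norm in (13), and (I),

$$\Phi_k(C_k)\ge(1-\lambda)\Phi_k(C_k)+\lambda\Phi_k(C)+\lambda\|\sqrt\tau-\sqrt\omega\|_2^2.$$

Rearranging, dividing by $\lambda$ and letting $\lambda\to0$ gives

$$\Phi_k(C_k)-\Phi_k(C)\ge\big\|\sqrt{\sigma_k}-\sqrt{\sigma(C)}\big\|_2^2.\tag{17}$$

This proves the uniqueness of $\sigma_k$.

Now compare two steps. The set of markers is the same for both. By (10), (12) and (II), every marker satisfies

$$|\Phi_k(C)-\Phi'_k(C)|\le\theta+2^{k+1}\varepsilon\ln N\le\tfrac52\,2^k\theta.$$

Since $C'_k$ maximizes $\Phi'_k$, it follows that $\Phi_k(C_k)-\Phi_k(C'_k)\le5\cdot2^k\theta$. By (17), this also bounds $\|\sqrt{\sigma_k}-\sqrt{\Lambda C'_k\Lambda}\|_2^2$.

Next apply (III) to $\sqrt{C'_k}\,\Lambda$ and $\sqrt{C'_k}\,\Lambda'$. Their squared distance is $\sum_i(\sqrt{p_i}-\sqrt{p'_i})^2\le\varepsilon$. Together the two estimates give

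$$\big\|\sqrt{\sigma_k}-\sqrt{\sigma'_k}\big\|_2\le\sqrt{5\cdot2^k\theta}+\sqrt{2\varepsilon}.\tag{18}$$

It remains to pass from $\sigma_k$ to $R_k$. For a matrix $Y$, write $R[Y](i,j)=(Y^\dagger F_jY)_{ii}$. This is the squared length of column $i$ of $\sqrt{F_j}\,Y$. The Cauchy–Schwarz inequality and $\sum_jF_j\le1$ give

$$\|R[Y]-R[Z]\|_1\le\|Y-Z\|_2\,(\|Y\|_2+\|Z\|_2).\tag{19}$$

Let $X=\Lambda'^+\sqrt{\sigma'_k}$. Its rows have length 1 or 0, so its columns $x_a$ are admissible in (8). We have

$$R'_k(a,j)=x_a^\dagger D'_jx_a,\qquad R[\Lambda X](a,j)=x_a^\dagger D_jx_a.$$

These two tables therefore differ by at most $\varepsilon$. Also $\|\Lambda X\|_2\le1$ and $\|\Lambda X-\sqrt{\sigma'_k}\|_2=\|(\Lambda-\Lambda')X\|_2\le\sqrt\varepsilon$. Since $R_k=R[\sqrt{\sigma_k}]$, (18) and (19) yield

$$\|R_k-R'_k\|_1\le\varepsilon+2\big(\sqrt{5\cdot2^k\theta}+\sqrt{2\varepsilon}+\sqrt\varepsilon\big).$$

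This implies (16), because $\varepsilon\le\sqrt\varepsilon\le\sqrt\theta$. ∎

As $k$ grows, $R_k$ becomes more accurate and our bound on its stability becomes weaker. We combine all the scales:

$$\Gamma=\sum_{k\ge1}2^{-k}R_k.\tag{20}$$

The first marginal of $\Gamma$ is $p$. Call its second marginal $\bar q$. Summing (16) and using (10),

$$\eta:=\|\Gamma-\Gamma'\|_1+\|q-q'\|_1\le\big(2\sqrt5(1+\sqrt2)+7\big)\sqrt\theta\le18\sqrt\theta.\tag{21}$$

#### 4.2.2. The pairing

We must now replace $\bar q$ by $q$ without breaking any conserved record.

Consider $2N$ sites: an initial site for each $i$ and a final site for each $j$. Define symmetric weights, all the others being zero, by

$$c(i,j)=c(j,i)=\Gamma_{ij},\qquad c(i,i)=p_i,\qquad c(j,j)=\bar q_j+q_j.$$

Put $m(v)=\sum_wc(v,w)$. Thus $m(i)=2p_i$ at an initial site, $m(j)=2\bar q_j+q_j$ at a final site, and the total weight is 5.

Let $G(v,w)=c(v,w)/m(v)$, with $G(v,v)=1$ if $m(v)=0$. This random walk is reversible with respect to $m$ and stays in place with probability at least $1/2$. Its spectrum on $L^2(m)$ therefore lies in $[0,1]$.

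At each final site $j$, place a red mass $\Gamma_{ij}$ with label $i$, for every $i$. Place there also a blue mass $q_j$ with label $j$.

Suppose that a site holds red masses $x=(x_i)$ and blue masses $y=(y_j)$, with totals $|x|$ and $|y|$. *Pairing* matches as much red with blue as possible, proportionally:

$$(x,y)\longmapsto\left(\frac{x\otimes y}{\max(|x|,|y|)},\ \Big(1-\frac{|y|}{|x|}\Big)_+x,\ \Big(1-\frac{|x|}{|y|}\Big)_+y\right).\tag{22}$$

Undefined terms are zero. The first component is added to a cumulative table indexed by the labels $(i,j)$. The other two remain at the site, unpaired.

Round 0 consists in pairing at every site. In round $\ell\ge1$, the unpaired masses move by $G^{8^\ell}$, keeping their labels, and we pair again. **The distribution $P$ is defined as the increasing limit of the cumulative table.**

**Lemma 2.** *After round $\ell$, the unpaired mass of each colour is at most $2\cdot2^{-\ell}$.*

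*Proof.* This is trivial for $\ell=0$, so let $\ell\ge1$. Pairing preserves the difference between red and blue at each site, and leaves at most one colour there. The total unpaired mass is thus $\|(\bar q-q)G^t\|_1$, where $t=8+\dots+8^\ell$. It is shared equally between the colours.

Choose a function $g$ with $|g|\le1$ such that this norm equals $\sum_j(\bar q_j-q_j)h_j$, where $h=G^tg$. By the spectral theorem,

$$E:=\sum_{i,j}\Gamma_{ij}(h_j-h_i)^2=\langle h,(1-G)h\rangle_m\le5\max_{0\le\lambda\le1}\lambda^{2t}(1-\lambda)\le\frac5{2\cdot8^\ell}.$$

Since $\Gamma$ and $R_\ell$ have the same first marginal,

$$\sum_j(\bar q_j-q_j)h_j=\sum_{i,j}\big(\Gamma_{ij}-R_\ell(i,j)\big)(h_j-h_i)+\sum_j\big(q(C_\ell)_j-q_j\big)h_j.$$

Use Cauchy–Schwarz, the bound $R_\ell\le2^\ell\Gamma$, (15) and $|h|\le1$. The right side is at most $(1+2^{\ell/2})\sqrt E+2^{-\ell}\le4\cdot2^{-\ell}$. ∎

**Lemma 3.** *For two steps, $\|P-P'\|_1\le10\,(107\eta)^{1/4}$.*

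*Proof.* We first check that the map (22) has Lipschitz constant at most 5 for the norm $\|\cdot\|_1$. In the region $|x|\ge|y|$, $x\neq0$, it reads $(\hat x\otimes y,\ x-|y|\hat x,\ 0)$ with $\hat x=x/|x|$. Since $\|d\hat x\|_1\le2\|dx\|_1/|x|$, its differential has norm at most $5\|dx\|_1+2\|dy\|_1$. The other region is symmetric and the map is continuous, so the claim follows by integrating along segments.

Next, $\|c-c'\|_1\le4\eta$, because $p$ and $\bar q$ are marginals of $\Gamma$. From $m(G-G')=(c-c')+(m'-m)G'$, read row by row, we obtain

$$\sum_vm(v)\,\|G(v,\cdot)-G'(v,\cdot)\|_1\le2\|c-c'\|_1\le8\eta.$$

In the unprimed process, the total unpaired mass at $v$ never exceeds $m(v)$. Indeed this holds initially, pairing only removes mass, and $m$ is stationary for $G$. As $G'$ is a contraction for $\|\cdot\|_1$, each move of the walk increases the distance between the two arrays of labelled masses by at most $8\eta$.

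Let $e_\ell$ be the distance between the two processes after round $\ell$, counting both the cumulative table and the unpaired masses. We have shown that

$$e_0\le5\eta,\qquad e_\ell\le5\,(e_{\ell-1}+8^{\ell+1}\eta).$$

By induction $e_\ell\le107\cdot8^\ell\eta$. Lemma 2 then gives, for every $\ell\ge0$,

$$\|P-P'\|_1\le107\cdot8^\ell\eta+4\cdot2^{-\ell}.$$

If $\eta=0$, let $\ell\to\infty$. If $107\eta>1$, the lemma is trivial. Otherwise take the largest $\ell$ with $107\cdot16^\ell\eta\le1$. The right side is then at most $5\cdot2^{-\ell}<10(107\eta)^{1/4}$. ∎

#### 4.2.3. Proof of Theorem 1

(a) By Lemma 2, all the mass is eventually paired. The red mass with label $i$ totals $p_i$, and the blue mass with label $j$ totals $q_j$.

(b) Under the hypothesis, the marker $C=1$ has no penalty in (13). It also maximizes the entropy among the states with diagonal $p$. Hence $\sigma_k=\operatorname{diag}(p)$ and $R_k=W$ for all $k$. So $\Gamma=W$ and $\bar q=q$, and round 0 pairs everything, giving $P=W$.

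(c) Let $Z$ be diagonal, equal to $1$ on $A$ and $-1$ on $A^c$. By (5) and positivity, $D_j$ is supported on $A\times A$ for $j\in B$, and on $A^c\times A^c$ otherwise. Thus $\Phi_k(ZCZ)=\Phi_k(C)$, and by uniqueness $\sigma_k$ commutes with $Z$.

By (14), every $R_k$, and hence $\Gamma$, vanishes on $(A\times B^c)\cup(A^c\times B)$. The walk then never enters or leaves the set made of the initial sites in $A$ and the final sites in $B$. Labels on opposite sides are never paired.

(d) By Lemma 3 and (21), $\|P-P'\|_1\le10\cdot1926^{1/4}\,\theta^{1/8}<70\,\theta^{1/8}$. ∎

### 4.3. Discussion

With rank one projectors, this rule also has the four properties established in [10] for the capped Schrödinger theory. (When $p_i=0$, take $|\langle j|U|i\rangle|^2$ as the transition probability, as is done there.) It is symmetric, since the construction never uses the order of the labels. It is indifferent by (c), and robust by (9) and (d).

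The fourth property is independence of order on product states. Suppose that the perceptions are pairs $(a,b)$, that $\rho=\rho_1\otimes\rho_2$, and that $U=U_1\otimes1$. Let $w$ be the Born distribution of $b$.

Each value of $b$ is a conserved record, so $\sigma_k=\bigoplus_bw_b\sigma_k^b$. Up to a constant, (13) is then the $w$-average of one and the same function of the blocks $\sigma_k^b$. All blocks of nonzero weight thus equal its unique maximizer. The walk inside a block does not depend on $w_b$, and (22) is homogeneous.

Therefore $P=P_1\otimes\operatorname{diag}(w)$, where $P_1$ depends only on $\rho_1$, $U_1$ and $N$. Applying $U_1\otimes1$ and $1\otimes U_2$ in either order gives the same joint distribution $P_1\otimes P_2$ for the first and last perceptions.

## 5. Is it possible to do better?

One might hope to remove $N$ from (11) altogether. This is impossible, even if (b) is abandoned. The reason is that a unitary can nearly conserve each of $n$ bits while the Born rule forces a quarter of them to flip.

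**Theorem 2 (limit of stability).** *Let $n=\lfloor\log_2N\rfloor\ge128$, and consider any rule satisfying (a) and (c). For every integer $s\ge1$ there are two steps, with the same pure state and rank one projectors, such that*

$$\Delta\le2\|U-U'\|\le\frac{410\,s}n,\qquad\tfrac12\|P-P'\|_1\ge1-\Big(\frac34\Big)^s.\tag{23}$$

*Proof.* Label $2^n$ of the perceptions by the strings of $\mathbb F_2^n$, and let all unitaries act trivially on the others. Write $|z|$ for the Hamming weight, and put $r=\lfloor n/128\rfloor\ge n/256$.

We first choose a code by the Gilbert–Varshamov counting argument. For $\alpha\le1/2$, a Hamming ball of radius $\alpha n$ has at most $2^{nh_2(\alpha)}$ points, where $h_2$ is the binary entropy. We have $h_2(1/64)<0.117$ and $h_2(1/4)<0.812$.

Let $L$ be the span of $\lceil n/8\rceil$ independent uniform strings. A given nonzero $z$ is orthogonal to $L$ with probability at most $2^{-n/8}$. So we can fix $L$ such that no $z$ with $0<|z|\le2r$ is orthogonal to it.

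The balls of radius $n/4$ centred on $L$ cover at most $2^{0.937n+1}<2^n$ points. Hence there is a string $y$ at distance more than $n/4$ from $L$. Every string of $L+y$ is then at distance more than $n/4$ from every string of $L$.

Let $|a\rangle$ and $|b\rangle$ be the uniform superpositions over $L$ and $L+y$. They are coset states of the kind used in quantum error correction [16]. Let $Z^z|x\rangle=(-1)^{z\cdot x}|x\rangle$. By the choice of $L$, the vectors $Z^z|a\rangle$ and $Z^z|b\rangle$ with $|z|\le r$ are orthonormal. Define

$$K=\sum_zf(z)\,Z^z\big(|b\rangle\langle a|-|a\rangle\langle b|\big)Z^z,\qquad f(z)=\frac\pi2\Big(1-\frac{|z|}r\Big)_+.\tag{24}$$

The unitary $U=e^K$ performs rotations in mutually orthogonal planes, and $U|a\rangle=|b\rangle$.

If $v$ has weight one, conjugating $K$ by $Z^v$ replaces $f(z)$ by $f(z+v)$. Both functions vanish for $|z|>r$, and they differ by at most $\pi/2r$. Hence $\|K-Z^vKZ^v\|\le\pi/2r$. By the triangle inequality,

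$$\|K-Z^zKZ^z\|\le\frac{\pi|z|}{2r}\quad\text{for every }z.\tag{25}$$

Let $P$ be the distribution assigned to the step $(|a\rangle\langle a|,U)$. By (a) it is supported on $L\times(L+y)$, so more than $n/4$ bits change with certainty. Draw $s$ positions independently and uniformly. The probability that none of them changes is at most $(3/4)^s$. Consequently there is a fixed set $I$ of at most $s$ positions such that $P$ changes some bit of $I$ with probability at least $1-(3/4)^s$.

Let $K'$ be the average of $Z^zKZ^z$ over the strings $z$ supported in $I$, and put $U'=e^{K'}$. This unitary commutes with every bit of $I$. By (c), $P'$ never changes these bits, which proves the second part of (23). Finally, (25) gives

$$2\|U-U'\|\le2\|K-K'\|\le\frac{\pi s}{2r}\le\frac{410\,s}n.\qquad∎$$

The two theorems locate the threshold. For a rule, consider the supremum of $\frac12\|P-P'\|_1$ over the pairs of steps with $\Delta\le\varepsilon$. Let $\Omega(N,\varepsilon)$ be the infimum of this quantity over all rules satisfying (a) and (c).

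**Corollary.** *Along any sequence with $N\to\infty$, we have $\Omega(N,\varepsilon)\to0$ if and only if $\varepsilon\ln N\to0$. If $\varepsilon\ln N\to\infty$, then $\Omega(N,\varepsilon)\to1$.*

*Proof.* If $\varepsilon\ln N\to0$, then $\varepsilon\ln(eN/\varepsilon)\to0$ and Theorem 1 applies. If $\varepsilon\ln N\to\infty$, Theorem 2 eventually applies with any fixed $s$.

Suppose finally that $n\varepsilon\ge\gamma>0$ on a subsequence. Take $s=1$ and divide the segment from $K$ to $K'$ into $\nu=\lceil410/\gamma\rceil$ equal parts. Consecutive points give steps with $\Delta\le\varepsilon$. For one such pair, $\frac12\|P-P'\|_1\ge1/(4\nu)$. ∎

## 6. Delayed choice experiments revisited

### 6.1. The general situation

Describe an experiment by an initial state $\rho_0$ and a finite circuit of unitary gates. The particles, the detectors, the environment and the other observers are registers of this circuit. A delayed choice is the choice of a gate, which may itself be controlled by a quantum register. The *past* of a gate consists of that gate and of all the gates from which a directed path of wires leads to it.

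Let $U_1,\dots,U_T$ be the successive gates acting on Alice's register. Let $\rho_t$ be the reduced state of the inputs of $U_t$, computed without any collapse. Let $P^{(t)}$ be the distribution assigned to $(\rho_t,U_t)$ by Theorem 1.

*Extended hanging-up mechanism: Alice's first perception $X_0$ is drawn according to the Born rule. At her gate number $t$, her perception passes from $X_{t-1}=i$ to $X_t=j$ with probability $P^{(t)}_{ij}/p^{(t)}_i$.*

**Theorem 3.** *In every such experiment the following statements hold.*

*(i) Each $X_t$ obeys the Born rule. If all of Alice's steps are tree-like, the mechanism is that of [5].*

*(ii) The distribution of the whole history $(X_0,\dots,X_t)$ depends only on $\rho_0$ and on the past of $U_t$. It is unaffected by later or space-like separated choices, and by the order assigned to space-like separated gates.*

*(iii) With probability one, a conserved record keeps the value which Alice perceived, and she perceives no disagreement with another observer to which quantum mechanics gives probability zero.*

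*(iv) Suppose that a second experiment has the same wiring and satisfies*

$$\|\rho_0-\rho'_0\|_{\rm tr}+2\sum_V\|V-V'\|\le\varepsilon\le1,$$

*where the sum is over the gates in the past of $U_T$. Then the two distributions of histories differ in $\|\cdot\|_1$ by at most $140\,T\,[\varepsilon\ln(eN/\varepsilon)]^{1/8}$.*

*Proof.* (i) Gates which do not act on Alice leave her reduced state unchanged, so $q^{(t)}=p^{(t+1)}$. The first claim follows by induction from (a), and the second is (b).

(ii) Gates on disjoint registers commute, and a gate on registers which are traced out does not change a reduced state. All gates outside the past of $U_t$ can therefore be postponed until after $U_t$ without changing $\rho_1,\dots,\rho_t$. These states and $U_1,\dots,U_t$ determine all the transition probabilities up to $t$.

(iii) The first claim is (c), applied at each step. For the second, follow [5] and treat Bob's answer as something recorded in Alice's register. A disagreement is then a set of her perceptions, and by (i) it has its Born probability.

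(iv) Replacing the gates one at a time and using (9) shows that corresponding steps have $\Delta\le\varepsilon$. Write $\kappa_{ij}=P_{ij}/p_i$ for the transition probabilities, chosen arbitrarily when $p_i=0$. Then

$$\sum_{i,j}p_i|\kappa_{ij}-\kappa'_{ij}|\le\|P-P'\|_1+\|p-p'\|_1\le2\|P-P'\|_1.$$

The distributions of $(X_0,X_1)$ differ by $\|P^{(1)}-P'^{(1)}\|_1$. By (i), each further step adds at most the left side above. Summing and applying (11) gives the result. ∎

Aaronson proved that no indifferent theory is independent of the order of local operations on entangled states [9]. This does not contradict (ii). His theorem concerns a single variable covering both laboratories. Here each observer has her own history and, as in [5], no joint distribution of the perceptions of different observers is asserted.

### 6.2. The two erasers

In the eraser of [2], with the last beam splitter present, the state of the idler detectors and of the signal photon is

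$$\tfrac1{2\sqrt2}|1\rangle\big[|u\rangle+|l\rangle\big]+\tfrac1{2\sqrt2}|2\rangle\big[|u\rangle-|l\rangle\big]+\tfrac12|3\rangle|l\rangle+\tfrac12|4\rangle|u\rangle.\tag{26}$$

This is equation (11) of [5], with the relative sign required by the unitarity of the beam splitter. Model the screen by $M\ge2$ pixels, with $\langle x|u\rangle=M^{-1/2}$, $\langle x|l\rangle=M^{-1/2}e^{\mathrm i\varphi_x}$ and $\varphi_x=2\pi x/M$.

Let Alice look at the screen first. She hangs up to each pixel with probability $1/M$, whatever is decided later about the beam splitter. When she then consults the detectors, the step is tree-like. She finds detectors 1 and 2 with probabilities $(1\pm\cos\varphi_x)/4$, and detectors 3 and 4 with probability $1/4$ each. The fringes appear in this second transition, which comes after the choice.

This is Zwirn's explanation. By (iv), it remains approximately true when Alice's memory is imperfect, provided that the total error is small enough compared with $1/n$.

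Now consider the eraser (3)–(4), which acts on Alice herself. Exchanging $u$ and $l$ replaces each $D_j$ by its complex conjugate, and conjugation does not change (14). Hence $P_{u\pm}=P_{l\pm}=q_\pm/2$.

Alice first sees either slit with probability $1/2$. If her memory is left alone, she keeps it. If it is erased, she next sees $+$ with probability $\cos^2(\varphi/2)$, whichever slit she had seen. In neither case does the decision affect her earlier perception.

## 7. Summary and conclusion

The account of delayed choice given in [5] does not need ideal memories or an exact tree of branches. One rule covers all finite circuits, uses only the observer's causal past and gives back the original mechanism in the ideal case. It tolerates errors up to the scale $1/n$, whereas the earlier rules examined in §3 already fail at the scale $2^{-n/2}$. Beyond $1/n$, the Born rule, the persistence of records and stability are incompatible.

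Some limits remain. The threshold is optimal in order of magnitude, but I do not claim this for the exponent $1/8$ or for the constants, which are far from practical values. The rule is not claimed to be unique. It depends on how the evolution is divided into steps and it is not linear in the state, two features known to be unavoidable in general [9, 17]. It changes no observable prediction of quantum mechanics, so these results establish the consistency and stability of the hanging-up picture without deciding between interpretations.
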